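\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Norm}{N_{G,w}}
\newcommand{\Ball}{B_{G,w}}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\lft}{left}
\DeclareMathOperator{\rgt}{right}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\area}{area}

\title{Optimal Algorithms for the Marked Length Spectrum\\ of a Combinatorial Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marked length spectrum of a weighted graph embedded on the torus records, for each free homotopy class, the length of a shortest closed walk in that class. It extends to a norm on $\mR^2$ whose unit ball is a polygon. For a graph of complexity $n$, Delecroix, Ebbens, Lazarus and Yakovlev computed this polygon in $O(n^2\log\log n)$ time, and in $O(n^2)$ time in the unweighted case.

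We compute it in $O(n\log n)$ time, and in $O(n)$ time in the unweighted case. Both bounds are optimal, the first in the algebraic computation tree model. After this preprocessing, the length of a shortest closed walk homotopic to a given one with $\ell$ edges is found in $O(\ell)$ time. We also compare marked spectra in optimal time, and unmarked spectra in deterministic polynomial time for arbitrary weights.

The algorithm maintains a periodic family of geodesic rays in the universal cover while their common direction rotates. We show that the family undergoes only $O(n)$ changes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph with positive edge weights $w$, cellularly embedded on a surface. Its \emph{marked length spectrum} maps each free homotopy class to the length of a shortest closed walk of $G$ in that class. Its \emph{unmarked length spectrum} is the sorted list of these lengths over the non-trivial classes, with multiplicities. The first value is the systole, which on a fixed surface can be computed in $O(n\log n)$ time~\cite{kutz}, and in linear time for unweighted graphs~\cite{efl}. Here $n$ is the \emph{complexity} of $G$, its number of vertices and edges.

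On the torus the free homotopy classes form the lattice $\mZ^2$, and the marked length spectrum extends to a norm $\Norm$ on $\mR^2$. This was observed by Schrijver~\cite{schrijver} for unweighted graphs. Delecroix, Ebbens, Lazarus and Yakovlev~\cite{dely} treated arbitrary weights. They proved that the unit ball $\Ball$ is a polygon with $O(n)$ extremal points, and computed it in $O(n^2\log\log n)$ time, or $O(n^2)$ time if $G$ is unweighted, by solving a planar minimum cut problem for each of $O(n)$ classes. Later work has turned to surfaces of higher genus~\cite{el,dfl}, and we know of no improvement of these bounds.

Our main result is that the whole unit ball can be computed within the time bounds quoted above for the systole. We work in the RAM model, where real weights are accessed only through arithmetic operations and comparisons. All our algorithms are deterministic, and shortest paths are not assumed to be unique.

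\begin{theorem}\label{thm:main}
Let $(G,w)$ be a weighted graph of complexity $n$ cellularly embedded on the torus. The cyclic list of extremal points of $\Ball$ can be computed in $O(n\log n)$ time, and in $O(n)$ time if $G$ is unweighted.
\end{theorem}

The logarithmic factor is necessary.

\begin{theorem}\label{thm:lower}
In the algebraic computation tree model, $\Omega(n\log n)$ operations are needed to compute the number of extremal points of $\Ball$, and also to decide whether two weighted toroidal graphs have the same marked spectrum.
\end{theorem}

In~\cite{dely}, the quadratic preprocessing allows one to evaluate the marked spectrum on a closed walk with $\ell$ edges in $O(\ell+\log n)$ time, and to list the first $k$ values of the unmarked spectrum in $O(k\log n)$ time. We obtain the following.

\begin{theorem}\label{thm:spectrum}
After $O(n\log n)$ preprocessing time, or $O(n)$ if $G$ is unweighted,
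\begin{enumerate}
\item the length of a shortest closed walk freely homotopic to a given closed walk with $\ell$ edges can be computed in $O(\ell)$ time;
\item the first $k$ values of the length spectrum can be computed in $O(k)$ time in arbitrary order. They can be listed in increasing order in $O(k\log n)$ time, or in $O(n+k)$ time if $G$ is unweighted.
\end{enumerate}
\end{theorem}

Finally we compare spectra. In~\cite{dely}, marked spectra are compared in $O(n^2\log\log n)$ time, or $O(n^2)$ for unweighted graphs. Unmarked spectra are compared in $O(n^3)$ time for unweighted graphs. For weighted graphs the polynomial algorithm of~\cite{dely} is randomized and needs the integer linear relations between the weights. A deterministic one is left open there, even for rational weights.

\begin{theorem}\label{thm:equality}
Consider two weighted graphs of complexity at most $n$ cellularly embedded on tori.
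\begin{enumerate}
\item The equality of their marked spectra can be decided in $O(n\log n)$ time, and in $O(n)$ time if they are unweighted.
\item The equality of their unmarked spectra can be decided in deterministic polynomial time, both in the bit model for rational weights and in the real RAM for arbitrary weights. For unweighted graphs the time is $n\log^{O(1)}n$.
\end{enumerate}
\end{theorem}

We do not know whether the logarithmic factors can be removed from the last bound, or from the $O(k\log n)$ bound of Theorem~\ref{thm:spectrum}, which is that of~\cite{dely}.

\paragraph*{Relation to earlier techniques}
The polygon dual to $\Ball$ is the flow homology polytope of Chambers, Erickson and Nayyeri~\cite{cen} for the dual graph. We walk along its boundary with a parametric shortest path algorithm~\cite{ko}. Pivoting between a primal and a dual forest is the mechanism of the planar algorithms for multiple-source shortest paths~\cite{klein,cce,klein26} and maximum flow~\cite{bk,erickson}, and of their linear-time versions~\cite{ek,efl}. Our reduced states are an analogue of the leftmost trees used there and of Cunningham's strongly feasible bases~\cite{cunningham}. The crossing numbers in our analysis are inspired by Erickson's use of a covering space~\cite{erickson} and by the height function in Temperley's bijection~\cite{kpw}.

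Erickson~\cite{erickson} showed that a parametric shortest path tree on the torus can change $\Omega(n^2)$ times. The new point here is that the count becomes linear when the trees are rooted at non-trivial cycles and the parameter stays on the boundary of the dual polygon. We also need a new way to reach that boundary in the first place.

\paragraph*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:policies} we define pivots and bound their number. Section~\ref{sec:initial} constructs a starting point, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:ball}. Section~\ref{sec:size} deals with the number of extremal points and with Theorem~\ref{thm:lower}. Theorems~\ref{thm:spectrum} and~\ref{thm:equality} are proved in Sections~\ref{sec:spectrum} and~\ref{sec:equality}.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be cellularly embedded on the oriented torus $T$, with set of faces $F$. Loops and multiple edges are allowed. The class of a closed walk $c$ in $H_1(T;\mZ)=\mZ^2$ is written $[c]$. The algebraic intersection number $\langle\cdot,\cdot\rangle$ is the determinant. A non-trivial simple cycle has a primitive class, and two disjoint such cycles have equal or opposite classes. We put $\cone(\alpha,\beta)=\mR_{\ge0}\alpha+\mR_{\ge0}\beta$.

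\paragraph*{The norm}
We abbreviate $\Norm$ to $N$. A closed walk $c$ is \emph{tight} if $w(c)=N([c])$. We use the following facts from~\cite[Sec.~3]{dely}. The function $N$ extends to a norm. Its unit ball is the convex hull of the points $[c]/w(c)$, where $c$ ranges over the simple cycles. The convex hull of the classes of simple cycles contains at most $4|V|+5$ lattice points. An \emph{extremal class} is a primitive vector pointing to an extremal point of $\Ball$.

\paragraph*{Darts and dual walks}
Each edge has two orientations $d$ and $\bar d$, called \emph{darts}. A dart has a tail, a head, a left face and a right face. We also regard $d$ as an arc of the dual graph, going from $\rgt(d)$ to $\lft(d)$. A \emph{dual walk} is a walk along such arcs. For a walk $P$ and a dual walk $Z$, the \emph{crossing number} $P\cdot Z$ is the number of pairs of equal darts in $P\times Z$ minus the number of pairs of opposite darts. If both are closed, then $P\cdot Z=\langle[P],[Z]\rangle$.

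A tree-cotree decomposition~\cite{eppstein} gives in $O(n)$ time a homology basis and vectors $h(d),h^*(d)\in\{-1,0,1\}^2$ such that the class of a closed walk is the sum of $h$ over its darts, and the class of a closed dual walk is the sum of $h^*$.

\paragraph*{Rays in the universal cover}
A \emph{ray} is an infinite walk in the universal cover whose projection eventually repeats a closed walk of non-zero class. This class is the \emph{direction} of the ray. \emph{Dual rays} are defined in the same way. A ray stays within bounded distance of a half-line. Hence a ray and a dual ray cross finitely many times unless their directions are positively proportional. If $C$ is a closed walk in the cover and $Y$ is a dual ray starting at a face $a$, then $C\cdot Y$ is, up to a fixed sign, the winding number of $C$ around $a$. In particular it depends only on $C$ and $a$.

\paragraph*{Cocycles}
A \emph{cocycle} is a real function $f$ on darts that satisfies $f(\bar d)=-f(d)$ and sums to zero around each face. Its sum over a closed walk $c$ is $\xi_f([c])$ for a linear form $\xi_f$. In the cover, its sum over a walk depends only on the endpoints.

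If $f\le w$ then $\xi_f\le N$. Conversely, every linear form $\xi\le N$ comes from a cocycle $f\le w$. Indeed, take any cocycle $f_1$ with form $\xi$. No closed walk is negative for $w-f_1$, so the distances $\rho$ from a fixed vertex for these lengths are defined, and $f(d)=f_1(d)+\rho(\head d)-\rho(\tail d)$ is as required.

We use two length functions $\omega$ on darts. One is $w$. The other is $w_c$, where $c$ is an oriented non-trivial simple cycle. It is zero on the darts of $c$ and equal to $w$ on all other darts, including the reverses of those of $c$. A cocycle $f$ is \emph{feasible} if $f\le\omega$. The \emph{slack} of $d$ is then $\omega(d)-f(d)$. A dart is \emph{saturated} if its slack is zero, and a walk is saturated if all its darts are. For both length functions and every feasible $f$,
\begin{equation}\label{eq:star}
\text{the classes of a non-empty family of saturated closed walks never sum to }0.
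\end{equation}
Here each walk has at least one dart, and repetitions are allowed. Indeed, the total length of such a family would be $\xi_f(0)=0$. This forces $\omega=w_c$ and all the walks to be positive powers of $c$, whereas $[c]\neq0$. In particular, an edge has at most one saturated dart.

\section{Policies and pivots}\label{sec:policies}

Fix $\omega$ and a feasible cocycle $f$. A \emph{policy} $\sigma$ assigns to every vertex $u$ a saturated dart $\sigma(u)$ with tail $u$. We call $(f,\sigma)$ a \emph{state}. Following $\sigma$ from any vertex leads to a cycle. The cycles of $\sigma$ are simple and pairwise disjoint. By~\eqref{eq:star} they are non-trivial and no two of them have opposite classes. So they all have the same primitive class $\gamma$, the \emph{direction} of $\sigma$.

The edges of $\sigma$ form a spanning subgraph made of parallel cycles with trees attached. Its complement in $T$ is a union of open annuli, and retracts onto the dual graph of the remaining edges. Each component of this dual graph therefore has exactly one cycle, of class $\pm\gamma$. Orient these cycles so that they have class $-\gamma$, and orient the other dual edges towards the cycles. This gives the \emph{dual policy} $\tau$, which assigns to every face $a$ a dart $\tau(a)$ with right face $a$. Each edge is used exactly once, by $\sigma$ or by $\tau$. The state is \emph{reduced} if no dart of $\tau$ is saturated.

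We modify states by two operations.
\begin{itemize}
\item A \emph{push} starts from a reduced state and a cycle $z$ of $\tau$. Let $\delta>0$ be the least slack of a dart of $z$. We add $\delta$ to $f$ on the darts of $z$ and subtract it on their reverses. The result is a feasible cocycle with form $\xi_f+\delta\langle\gamma,\cdot\rangle$. The policies $\sigma$ and $\tau$ are unchanged, and some dart of $\tau$ is now saturated.
\item A \emph{pivot} on a saturated dart $d$ of $\tau$ replaces $\sigma(\tail d)$ by $d$. The cocycle is unchanged. We write $\sigma'$, $\tau'$, $\gamma'$ for the new policy, dual policy and direction.
\end{itemize}

\begin{lemma}\label{lem:turn}
After a pivot, either $\gamma'=\gamma$ or $\langle\gamma,\gamma'\rangle=1$.
\end{lemma}
\begin{proof}
A cycle $c'$ of $\sigma'$ can cross a cycle $z$ of $\tau$ only at $d$. Hence $\langle\gamma,\gamma'\rangle=\langle\gamma',-\gamma\rangle=c'\cdot z\in\{0,1\}$. If this is $0$ then $\gamma'=\pm\gamma$, and~\eqref{eq:star} excludes $-\gamma$.
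\end{proof}

A pivot thus turns the direction counterclockwise by an angle in $[0,\pi)$. The \emph{turn} of a sequence of operations is the sum of these angles.

Now lift everything to the universal cover. Let $R(x)$ be the ray that follows $\sigma$ from the vertex $x$, and let $Z(a)$ be the dual ray that follows $\tau$ from the face $a$. They have directions $\gamma$ and $-\gamma$. They are simple, because all cycles of $\sigma$ and $\tau$ are non-trivial, and they never cross each other.

\begin{lemma}\label{lem:identity}
Let $Y$ be a dual ray from a face $a$ whose direction is not a positive multiple of $\gamma$. For every dart $g$ of the cover, with tail $x$ and head $y$,
\[
g\cdot Y+R(y)\cdot Y-R(x)\cdot Y=g\cdot Z(a).
\]
\end{lemma}
\begin{proof}
The rays $R(x)$ and $R(y)$ stay within bounded distance of each other. We can thus choose $x'$ on $R(x)$ and $y'$ on $R(y)$ arbitrarily far out, joined by a walk $J$ with a bounded number of edges. When they are far enough, none of $J$, $R(x')$, $R(y')$ crosses $Y$ or $Z(a)$. Let $C$ be the closed walk that follows $g$, then $R(y)$ up to $y'$, then $J$, and then $R(x)$ backwards. The left side of the identity is $C\cdot Y$ and the right side is $C\cdot Z(a)$. These are equal.
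\end{proof}

The next lemma says that a pivot moves every ray to the same side. We write $R'(x)$ for the rays of $\sigma'$.

\begin{lemma}\label{lem:monotone}
Consider a pivot on $d$, and a dual ray $Y$ from a face $a$ whose direction is not in $\cone(\gamma,\gamma')$. Then $R'(x)\cdot Y\ge R(x)\cdot Y$ for every vertex $x$. The inequality is strict if $x$ and $a$ are the tail and the right face of a lift of $d$.
\end{lemma}
\begin{proof}
Let $g_1,g_2,\dots$ be the darts of $R'(x)$, and let $x_k$ be the head of $g_k$. Summing Lemma~\ref{lem:identity} over $g_1,\dots,g_k$ gives
\[
\sum_{i\le k}g_i\cdot Y+R(x_k)\cdot Y-R(x)\cdot Y=\sum_{i\le k}g_i\cdot Z(a).
\]
The rays $R(x_k)$ and $R'(x_k)$ lie within a distance of $x_k+\cone(\gamma,\gamma')$ that is bounded independently of $k$, and $x_k$ goes to infinity in direction $\gamma'$. So neither ray crosses $Y$ when $k$ is large, and the left side is then $R'(x)\cdot Y-R(x)\cdot Y$.

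Each $g_i$ is either a dart of $\sigma$, which does not cross $Z(a)$, or a lift of the dart $d$ of $\tau$, whose reverse is not on $Z(a)$. Every term on the right is therefore non-negative. In the last case of the lemma, $g_1$ is the first dart of $Z(a)$ and contributes $1$.
\end{proof}

We can now describe the effect of a pivot on the dual policy. This lemma takes place on the torus.

\begin{lemma}\label{lem:reverse}
Consider a pivot on $d$, and let $d_0=\sigma(\tail d)$. The dual walk $g_0,g_1,\dots$ that follows $\tau$ from $\lft(d_0)$ reaches a dart $g_m=d$, and the faces $a_i=\rgt(g_i)$, $0\le i\le m$, are distinct. We have $\tau'(a_0)=\bar d_0$ and $\tau'(a_i)=\bar g_{i-1}$ for $1\le i\le m$. On all other faces $\tau'=\tau$.
\end{lemma}
\begin{proof}
One of $d_0,\bar d_0$ is a dart of $\tau'$. If it were $d_0$, which is saturated, we could pivot from $\sigma'$ back to $\sigma$. Let $x$ and $a$ be the tail and right face of a lift of $d$, and apply Lemma~\ref{lem:monotone} to both pivots with $Y=Z(a)$. This gives $R(x)\cdot Y<R'(x)\cdot Y\le R(x)\cdot Y$, which is absurd. Hence $\tau'(a_0)=\bar d_0$.

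Suppose that $\tau'(a_i)$ is as stated and that $g_i\ne d$. The edge of $g_i$ is still used by $\tau'$, and $\tau'(a_i)\neq g_i$. So $\tau'(a_{i+1})=\bar g_i$. The value $\tau'(a_i)$ determines the previous face $a_{i-1}$, or shows that there is none, so no face is repeated. The walk must therefore reach $d$.

Suppose finally that $\tau'(b)\neq\tau(b)=g$ for some other face $b$. As before $\tau'(\lft g)=\bar g$. The face $\lft(g)$ is not one of the $a_i$, and $\tau$ has changed there too. Continuing, we find a cycle of $\tau$ whose reverse is a cycle of $\tau'$. Then $\gamma'=-\gamma$, contrary to Lemma~\ref{lem:turn}.
\end{proof}

A pivot can thus be performed in time proportional to the number of faces where $\tau$ changes. The following bound on these changes is the core of the paper. It holds for any order of the pivots.

\begin{proposition}\label{prop:count}
Consider a sequence of pushes and pivots that starts from a reduced state and has turn less than $\pi$. Then every dart is pivoted on at most once, and every dart enters or leaves $\tau$ at most twice in total.
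\end{proposition}
\begin{proof}
Use the subscript $0$ for the initial state. For a vertex $x$ and an incident face $a$ of the cover, put
\[
X(x,a)=R(x)\cdot Z_0(a),
\]
where $R$ refers to the current policy. Initially $X=0$, and pushes do not affect $X$. The direction of $Z_0(a)$ is $-\gamma_0$, which never lies in $\cone(\gamma,\gamma')$ since the turn is less than $\pi$. By Lemma~\ref{lem:monotone}, $X$ never decreases, and a pivot on $d$ increases $X(\tail d,\rgt d)$ for every lift of $d$.

We claim that $X(x,a)\le1$ at all times. Take an initial segment of $R(x)$ containing all its crossings with $Z_0(a)$. Write it as $P$ followed by $P'$, where $P$ ends at the last vertex of the segment that lies on $R_0(x)$. Let $P_0$ be the part of $R_0(x)$ with the same endpoints as $P$. Then
\[
\omega(P)=f(P)=f(P_0)\le\omega(P_0)=f_0(P_0)=f_0(P).
\]
So $P$ is saturated for $f_0$. As the initial state is reduced, $P$ contains no dart of $Z_0(a)$, and $P\cdot Z_0(a)\le0$.

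Next, join $R_0(x)$ and $Z_0(a)$ by an arc inside $a$. This forms a simple curve with both ends at infinity, which separates the plane. After its first vertex, $P'$ meets this curve only by crossing $Z_0(a)$. The signs of these crossings alternate, so $P'\cdot Z_0(a)\le1$. The claim follows.

Each $X(x,a)$ thus changes at most once, which proves the first assertion. For the second, let $g$ be a dart of the cover from $x$ to $y$, with right face $a$. Since $Z(a)$ is simple, $g\cdot Z(a)$ is $1$ if $g=\tau(a)$ and $0$ otherwise. By Lemma~\ref{lem:identity},
\[
g\cdot Z(a)=g\cdot Z_0(a)+X(y,a)-X(x,a),
\]
and the right side changes at most twice.
\end{proof}

\section{A reduced initial state}\label{sec:initial}

Proposition~\ref{prop:count} needs a reduced state to start from. We first construct one for the modified lengths $w_c$.

\begin{lemma}\label{lem:initial}
Let $c$ be an oriented non-trivial simple cycle. A reduced state for $w_c$, with direction $[c]$ and $\xi_f=0$, can be computed in $O(n\log n)$ time. If $G$ is unweighted, the time is $O(n)$ and $f$ is integral.
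\end{lemma}
\begin{proof}
Compute the $w$-distance $\rho(u)$ from every vertex $u$ to the vertex set of $c$, by Dijkstra's algorithm or breadth-first search. Put $f(d)=\rho(\tail d)-\rho(\head d)$. This is a feasible cocycle for $w_c$, and every vertex is the tail of a saturated dart. The only saturated darts with tail on $c$ are those of $c$, and all other saturated darts decrease $\rho$. So $c$ is the only saturated simple cycle, and every policy has direction $[c]$.

A reduced policy exists. Indeed, start from any policy and pivot as long as possible. The direction does not change, so Lemma~\ref{lem:monotone} applies with the dual rays of the first policy and shows that no policy occurs twice. The process therefore stops. It may be slow, so we now show how to find a reduced policy directly.

Define a graph $H$ on $V\cup F$ with one edge for each edge $e$ of $G$. If $e$ has a saturated dart $d$, the edge of $H$ joins $\tail(d)$ to $\lft(d)$. Otherwise it joins the faces on the two sides of $e$. In a reduced state, the edge of $H$ corresponding to $\sigma(u)$ is incident to $u$. The edge corresponding to $\tau(a)$ is incident to $a$, because the only dart of that edge which may be saturated is $\overline{\tau(a)}$, whose left face is $a$. A reduced state thus orients $H$ with out-degree one at every node, and is determined by this orientation. In particular every component of $H$ has exactly one cycle.

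We claim that $H$ is connected. Draw the edge of $H$ for a saturated dart $d$ as an arc from $\tail(d)$ to the centre of $\lft(d)$, leaving through the corner that follows $d$ counterclockwise. Draw the other edges as dual edges. This embeds $H$ in $T$, and $H$ meets no edge with a saturated dart except at its endpoints. Suppose that $H$ has two components, with cycles $C_1$ and $C_2$. The vertices of $c$ have degree one in $H$, so $C_1$, $C_2$ and $c$ are pairwise disjoint. Two disjoint simple closed curves separate the torus. Let $U$ be a component of $T\setminus(C_1\cup C_2)$ that does not contain $c$. Its closure $\overline U$ is disjoint from $c$.

The set $\overline U$ contains a vertex of $G$, because a curve $C_i$ bounding $U$ either passes through a vertex or crosses an edge, one half of which lies in $\overline U$. Moreover, every vertex $u\in\overline U$ is the tail of a saturated dart contained in $\overline U$. This is clear if $u\in U$. If $u$ lies on $C_i$, then $C_i$ uses the corners following two distinct saturated darts with tail $u$, and these darts leave $C_i$ on opposite sides. Following such darts produces a saturated cycle in $\overline U$, a contradiction.

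So $H$ is connected with a single cycle, and has exactly two orientations with out-degree one. Each gives a policy. We compute both dual policies and keep a reduced state. This takes $O(n)$ time.
\end{proof}

\section{Computing the unit ball}\label{sec:ball}

A \emph{round} starts from a reduced state, performs one push, and then pivots until the state is reduced again. Algorithm~\ref{alg:half} performs rounds until the direction has turned by at least $\pi$.

\begin{algorithm}[h]
\caption{Half-turn}\label{alg:half}
\begin{algorithmic}[1]
\REQUIRE A reduced state $(f,\sigma)$ for $\omega$, with its dual policy $\tau$ and $\xi=\xi_f$
\STATE Find a cycle $z$ of $\tau$; put $\gamma:=-[z]$ and $\gamma_0:=\gamma$
\REPEAT
\STATE Output $(\gamma,\xi(\gamma))$
\STATE Push along $z$ by its least slack $\delta$; put $\xi:=\xi+\delta\langle\gamma,\cdot\rangle$
\WHILE{some dart $d$ of $\tau$ is saturated}
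\STATE Pivot on $d$, updating $\tau$ by Lemma~\ref{lem:reverse}
\ENDWHILE
\STATE Find a cycle $z$ of $\tau$; put $\gamma:=-[z]$
\UNTIL{$\langle\gamma_0,\gamma\rangle<0$ or $\gamma=-\gamma_0$}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rounds}
Every round terminates and has turn less than $\pi$. Algorithm~\ref{alg:half} stops after the first round that brings the total turn to $\pi$ or more. It performs $O(n)$ pushes and pivots, and every dart enters or leaves $\tau$ at most four times.
\end{lemma}
\begin{proof}
Let a round start with direction $\beta$. All its policies, including the first, are saturated for the cocycle obtained after the push. If a pivot from $\gamma$ to $\gamma'$ were the first to bring the turn of the round to $\pi$ or more, we would have $-\beta\in\cone(\gamma,\gamma')$. A non-trivial combination of $\beta,\gamma,\gamma'$ with non-negative integer coefficients would then vanish, contrary to~\eqref{eq:star}. So the turn stays below $\pi$, and the round terminates by Proposition~\ref{prop:count}.

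It follows that the exit test first succeeds when the total turn reaches $[\pi,2\pi)$. Every round contains a pivot, so this eventually happens by Proposition~\ref{prop:count}. Finally, apply that proposition once to all rounds but the last, and once to the last round.
\end{proof}

\begin{proposition}\label{prop:time}
Algorithm~\ref{alg:half} can be implemented in $O(n\log n)$ time. If $G$ is unweighted and the initial cocycle is integral, it can be implemented in $O(n)$ time.
\end{proposition}
\begin{proof}
We store $\sigma$ and $\tau$ in arrays and keep a list containing the saturated darts of $\tau$. A dart is added when it enters $\tau$ saturated or is saturated by a push, and obsolete entries are discarded when met. By Lemmas~\ref{lem:reverse} and~\ref{lem:rounds}, the pivots take $O(n)$ steps and accesses to $f$ in total. It remains to find the cycles $z$ and to push along them.

\emph{General weights.} We maintain a forest $\Phi$ on $F$, made of unsaturated darts of $\tau$ directed towards the roots, in the link-cut trees of Sleator and Tarjan~\cite{st}. These support link, cut and root queries, as well as sums, minima and addition of a constant along a path to the root, in $O(\log n)$ amortized time. Each dart of $\Phi$ carries its slack and its vector $h^*$. On the other edges $f$ is stored explicitly. A dart is cut from $\Phi$ when it leaves $\tau$ or becomes saturated.

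To find $z$, take a root $a$. As long as $\lft(\tau(a))$ lies in another tree, link $\tau(a)$ and replace $a$ by the new root. At the end, $z$ consists of $\tau(a)$ and the tree path from $\lft(\tau(a))$ to $a$. Computing $[z]$ and pushing take $O(1)$ tree operations, plus $O(1)$ for each dart that becomes saturated. Such a dart leaves $\tau$ before the round ends. There are thus $O(n)$ cuts, hence $O(n)$ links, and the total time is $O(n\log n)$.

\emph{Unit weights.} Now $f$ is stored explicitly and takes values in $\{-1,0,1\}$. While a dart stays in $\tau$, its value can only increase, so it takes part in at most two pushes. By Lemma~\ref{lem:rounds}, the cycles along which we push have $O(n)$ darts in total, and we can afford to traverse them.

To find them, we maintain a simple dual path $\Phi$ of unsaturated darts of $\tau$, stored as a stack with its faces marked. We extend $\Phi$ along $\tau$ until it returns to a marked face, and remove the resulting cycle $z$ from the stack. Suppose that a pivot changes a dart of $\Phi$. The path reversed in Lemma~\ref{lem:reverse} follows $\tau$ and ends with a saturated dart, so it contains all later darts of $\Phi$ as well. The darts of $\Phi$ that leave $\tau$ thus form a suffix, which we remove. Every dart put on the stack is later removed with a cycle $z$, or removed because it leaves $\tau$, or still there at the end. Each case occurs $O(n)$ times.
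\end{proof}

When $c$ is tight, one half-turn takes us from the modified lengths to the true ones.

\begin{lemma}\label{lem:restore}
Let $c$ be a tight non-trivial simple cycle. Run Algorithm~\ref{alg:half} for $w_c$ from the state of Lemma~\ref{lem:initial}. The final state $(f,\sigma)$ is a reduced state for $w$.
\end{lemma}
\begin{proof}
Let $c_1$ and $c_2$ be cycles of the policies at the beginning and at the end of the last round. Both are saturated by $f$. By Lemma~\ref{lem:rounds}, $-[c]=s_1[c_1]+s_2[c_2]$ with $s_1,s_2\ge0$.

Choose a linear form $\xi'\le N$ with $\xi'(-[c])=N([c])=w(c)$, and a cocycle $f'\le w$ with this form. It saturates the reversed cycle $\bar c$. So $f'$ is negative on the darts of $c$, and is feasible for $w_c$ too. Hence
\[
f(\bar c)=s_1w_c(c_1)+s_2w_c(c_2)\ge s_1f'(c_1)+s_2f'(c_2)=\xi'(-[c])=w(c).
\]
Thus $f$ also saturates $\bar c$, and is negative on the darts of $c$. These are the only darts where $w$ and $w_c$ differ. So $f$ is feasible for $w$, with the same saturated darts as for $w_c$.
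\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a shortest non-trivial cycle $c$. It is simple and tight. This takes $O(n\log n)$ time~\cite{kutz}, or $O(n)$ time if $G$ is unweighted~\cite{efl}. Lemmas~\ref{lem:initial} and~\ref{lem:restore} give a reduced state for $w$. We run Algorithm~\ref{alg:half} a second time from this state, now with $\omega=w$. The time bounds follow from Proposition~\ref{prop:time}.

Let $\gamma_0,\dots,\gamma_m$ and $\xi_0,\dots,\xi_m$ be the directions and forms of the successive reduced states of this second run. All the forms satisfy $\xi_i\le N$. For $i<m$, a cycle of the $i$th policy is saturated both before and after the next push. Therefore
\[
\xi_i(\gamma_i)=\xi_{i+1}(\gamma_i)=N(\gamma_i),
\]
and likewise $\xi_m(\gamma_m)=N(\gamma_m)$. Since $\xi_i\neq\xi_{i+1}$, the ball has two supporting lines at $\gamma_i/N(\gamma_i)$, so this point is extremal. Since $\xi_{i+1}\le N$ with equality at $\gamma_i$ and $\gamma_{i+1}$, convexity gives $N=\xi_{i+1}$ on $\cone(\gamma_i,\gamma_{i+1})$. There is thus no extremal point inside this cone.

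The cones cover a half-plane, and $\Ball$ is centrally symmetric. After removing consecutive repetitions, its extremal points in cyclic order are the points $\gamma_i/\xi_i(\gamma_i)$ for $0\le i<m$, followed by their opposites.
\end{proof}

\section{Extremal points and lower bounds}\label{sec:size}

The lower bounds come from putting weights on an example of~\cite[Sec.~3]{dely}. Let $k\ge3$ and $x\in(0,1)^k$. The graph $G_k$ on $\mR^2/\mZ^2$ has vertices $(i/k,0)$ for $1\le i\le k$. From $(i/k,0)$ we draw a segment $e_i$ to $((i+1)/k,0)$ with weight $1$, and a segment $e'_i$ to $((i+1)/k,1)$ with weight $1+x_i$. Let $x_{(1)}\le\dots\le x_{(k)}$ be the sorted coordinates of $x$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The integral $1$-cycles of class $(p,q)$ are the sums $\sum_i\big((p-m_i)e_i+m_ie'_i\big)$ with $\sum_im_i=q$. By~\cite[Lem.~5]{dely}, $N(p,q)$ is the least weight of such a cycle. Hence $N(0,1)=2+x_{(1)}$ and $N(p,q)\ge|p|k$. Also, $N(1,q)$ is the minimum of $\sum_i\big(|1-m_i|+(1+x_i)|m_i|\big)$. The $i$th term is convex in $m_i$, with slopes $-(2+x_i)$, $x_i$, $2+x_i$ and breakpoints $0$ and $1$. So $N(1,0)=k$ and
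\begin{equation}\label{eq:increments}
N(1,q)-N(1,q-1)=
\begin{cases}
-(2+x_{(1)})&\text{if }q\le0,\\
x_{(q)}&\text{if }1\le q\le k,\\
2+x_{(1)}&\text{if }q>k.
\end{cases}
\end{equation}
The simple cycles have classes $\pm(0,1)$ and $\pm(1,q)$ with $0\le q\le k$. The class $(1,q)$ is extremal exactly when the increments on its two sides differ. The class $(0,1)$ is extremal exactly when $kN(0,1)<N(1,k)+N(-1,0)$, that is, when the $x_i$ are not all equal. Therefore the ball has $2k+4$ extremal points if and only if the $x_i$ are pairwise distinct.

Next, $\pm(0,1)$ are the only shortest non-zero classes. A lattice automorphism carrying the norm for $x$ to the norm for another vector $y$ therefore acts on the classes $\pm(1,q)$ by a shift or a reflection of $q$. It preserves the multiset of absolute values of the increments~\eqref{eq:increments} that are less than $1$. So the marked spectra for $x$ and $y$ agree if and only if $y$ is a permutation of $x$.

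The set of $x\in(0,1)^k$ with distinct coordinates has $k!$ connected components. So does the set of permutations of a fixed such vector. By Ben-Or's theorem~\cite{benor}, deciding membership in either set takes $\Omega(k\log k)$ operations.
\end{proof}

\begin{remark}
The largest number of extremal points for a graph with $|V|\ge3$ vertices lies between $2|V|+4$ and $2|V|+12$. The lower bound is the example above. For the upper bound, the extremal classes have pairwise intersection numbers at most $|V|$, as noted in~\cite{dely}. Balla et al.~\cite{balla} proved that such a family has at most $|V|+6$ members up to sign.
\end{remark}

Unweighted graphs have far fewer extremal points. We use this in Section~\ref{sec:equality}.

\begin{proposition}\label{prop:sqrt}
If $G$ is unweighted, then $\Ball$ has $O(\sqrt n)$ extremal points. This order is attained.
\end{proposition}
\begin{proof}
Let $t\ge4$ be the number of extremal points. The polar polygon $B^*=\{\xi:\xi\le N\}$ has $t$ vertices. Up to sign they are among the forms $\xi_i$ in the proof of Theorem~\ref{thm:main}, so they are integral. A convex lattice polygon with $t$ vertices has area $\Omega(t^3)$~\cite{andrews}. The $t$ extremal classes are classes of simple cycles, so they lie in $n\Ball$, and Pick's formula gives $n^2\area(\Ball)\ge t/2-1$. By the Blaschke--Santal\'o inequality, $\area(\Ball)\area(B^*)\le\pi^2$. Hence $t^4=O(n^2)$.

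For the converse, take $G_k$ with $x_i=i/(k+1)$, multiply the weights by $k+1$, and subdivide the edges into unit edges. This graph has complexity $\Theta(k^2)$ and $2k+4$ extremal points.
\end{proof}

\section{Computing the length spectrum}\label{sec:spectrum}

As in~\cite{dely}, we cut the plane into unimodular cones on which $N$ is linear. For consecutive extremal classes $\gamma,\gamma'$, take the convex hull of the non-zero lattice points of $\cone(\gamma,\gamma')$, and list the lattice points on its bounded edges. Doing so for all consecutive pairs gives a cyclic sequence $\beta_1,\dots,\beta_s$, which we call the \emph{fan} of $N$. We put $\lambda_i=N(\beta_i)$.

It is classical that $\langle\beta_i,\beta_{i+1}\rangle=1$~\cite[Sec.~1.6]{oda}. Moreover, if $\beta_i\neq\gamma'$ lies in $\cone(\gamma,\gamma')$, then $\beta_{i+1}$ is the unique lattice vector $\beta$ with $\langle\beta_i,\beta\rangle=1$ and $0\le\langle\beta,\gamma'\rangle<\langle\beta_i,\gamma'\rangle$. It has the form $\kappa_i\beta_i-\beta_{i-1}$, and the integer $\kappa_i$ is found by one division. All the $\beta_i$ lie in triangles with vertices $0,\gamma,\gamma'$, hence in the convex hull of the classes of simple cycles. So $s=O(n)$. After one extended Euclidean algorithm to start the recurrence, the fan and the $\lambda_i$ are obtained from $\Ball$ in $O(n)$ time. The sets
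\[
C_i=\mZ_{\ge0}\beta_i+\mZ_{>0}\beta_{i+1}
\]
partition $\mZ^2\setminus\{0\}$, and $N(p\beta_i+q\beta_{i+1})=p\lambda_i+q\lambda_{i+1}$ on $C_i$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
We compute the unit ball and the fan. Then $N$ can be evaluated in $O(\log n)$ time by binary search. We also tabulate $N$ on the $O(\log^2n)$ classes whose coordinates are at most $\log n$ in absolute value. Given a closed walk with $\ell$ edges, we sum the vectors $h(d)$ to get its class, whose coordinates are at most $\ell$ in absolute value. We use the table if $\ell\le\log n$, and binary search otherwise. This takes $O(\ell)$ time.

For the second item, arrange $C_i$ as a tree with root $\beta_{i+1}$. Each class $\alpha$ has the child $\alpha+\beta_{i+1}$, and the classes $\alpha=p\beta_i+\beta_{i+1}$ also have the child $\alpha+\beta_i$. The norm increases from parent to child. During the preprocessing we put the $s$ roots in a binary heap, in $O(n)$ time. All non-zero classes then form a heap-ordered tree of bounded degree, which can be explored in constant time per node. Frederickson's algorithm~\cite{frederickson} finds the $k$ smallest nodes of such a tree in $O(k)$ time.

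If $G$ is unweighted, these values are integers bounded by $kn$, as one sees from the multiples of a simple cycle. Radix sort orders them in $O(n+k)$ time. For general weights, the sweep of~\cite[Sec.~6]{dely} only needs the cones $C_i$ and the numbers $\lambda_i$, and lists the values in order in $O(k\log n)$ time.
\end{proof}

\section{Deciding equality of length spectra}\label{sec:equality}

Two graphs have the same marked spectrum if a homeomorphism between the tori carries one marked spectrum to the other. Equivalently, some matrix in $\mathrm{GL}_2(\mZ)$ carries one norm to the other~\cite[Sec.~7]{dely}.

\begin{proof}[Proof of Theorem~\ref{thm:equality}, first item]
Compute both fans. Associate with each the cyclic word with letters $(\lambda_i,\kappa_i)$, where $\beta_{i-1}+\beta_{i+1}=\kappa_i\beta_i$. A matrix carrying one norm to the other carries fan to fan, so the words agree up to rotation and reversal. Conversely, suppose that they agree in this way. The matrix sending $(\beta_1,\beta_2)$ to the corresponding pair of the other fan is unimodular. By the recurrence it matches the two fans, and by linearity on each cone it matches the norms. The words have length $O(n)$ and are compared in linear time by string matching~\cite{kmp}.
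\end{proof}

As in~\cite{dely}, we encode the unmarked spectrum by the series $\sum_{\alpha\ne0}z^{N(\alpha)}$. To compare two such series deterministically we sum the squares of the coefficients of their difference. This device is due to Woods~\cite[Sec.~2]{woods}.

\begin{lemma}\label{lem:zero}
For $1\le i\le m$, let $K_i$ be the set of lattice points of $\mR_{\ge0}u_i+\mR_{>0}v_i$, where $u_i,v_i\in\mZ^2$ are independent. Let $\xi_i$ be an integral linear form that is positive at $u_i$ and $v_i$, and let $\varepsilon_i=\pm1$. If all the given integers have at most $b$ bits, one can decide with $m^2(b+\log m)^{O(1)}$ bit operations whether
\[
S(z)=\sum_{i=1}^m\varepsilon_i\sum_{\alpha\in K_i}z^{\xi_i(\alpha)}
\]
is the zero series.
\end{lemma}
\begin{proof}
Tile $K_i$ by translates of the half-open parallelogram spanned by $u_i$ and $v_i$. This writes the $i$th inner sum as a fraction with denominator $Q_i=(1-z^{\xi_i(u_i)})(1-z^{\xi_i(v_i)})$ and numerator of degree at most $\deg Q_i$. So $S\prod_iQ_i$ is a polynomial of degree at most $M=\sum_i\deg Q_i$. Consequently $S=0$ if and only if its coefficients $S_0,\dots,S_M$ vanish. Now
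\[
\sum_{r=0}^MS_r^2=\sum_{i,j}\varepsilon_i\varepsilon_j\,\#\{(\alpha,\alpha')\in K_i\times K_j:\ \xi_i(\alpha)=\xi_j(\alpha')\le M\}.
\]
Each term counts the lattice points of a rational polytope in $\mR^4$ described by $O(b+\log m)$ bits. In fixed dimension, Barvinok's algorithm~\cite{barvinok} does this in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}, second item]
For rational weights, scale both graphs by a common denominator and compute the unit balls. All the numbers involved have polynomially many bits. Apply Lemma~\ref{lem:zero} to the cones between consecutive extremal classes and the integral forms that give the norms on them, with sign $+1$ for one graph and $-1$ for the other. For unweighted graphs $b=O(\log n)$, and $m=O(\sqrt n)$ by Proposition~\ref{prop:sqrt}. The time is then $n\log^{O(1)}n$.

For real weights, compute both fans and put $y=(\lambda_1,\dots,\lambda_s,\lambda'_1,\dots,\lambda'_{s'})\in\mR^m$, where $m=s+s'$. Summing over the sets $C_i$ shows that the spectra agree if and only if
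\begin{equation}\label{eq:series}
\sum_{i=1}^{s}\frac{z^{\lambda_{i+1}}}{(1-z^{\lambda_i})(1-z^{\lambda_{i+1}})}
=\sum_{i=1}^{s'}\frac{z^{\lambda'_{i+1}}}{(1-z^{\lambda'_i})(1-z^{\lambda'_{i+1}})}
\qquad\text{for }0<z<1.
\end{equation}
After clearing denominators, this asks whether a fixed signed sum of powers $z^{a\cdot y}$, with $a\in\{0,1\}^m$, vanishes. Distinct powers of $z$ are linearly independent, so the answer depends only on which of these exponents coincide. We may therefore replace $y$ by any integer vector $\tilde y$ such that $a\cdot\tilde y$ and $a\cdot y$ have the same sign for all $a\in\{-1,0,1\}^m$. Such a vector is positive, and~\eqref{eq:series} for $\tilde y$ is an instance of Lemma~\ref{lem:zero} in which every cone is a quadrant.

A vector $\tilde y$ with polynomially many bits is found by the method of Frank and Tardos~\cite{ft}. We recall it to show that it applies to real input. If $y=0$, return $0$. Otherwise normalize so that $\|y\|_\infty=1$, and put $\epsilon=1/(4m)$ and $L=2^{m^2}\epsilon^{-m}$. Approximate $y$ by bisection within $\epsilon/L$. Simultaneous Diophantine approximation~\cite[Prop.~1.39]{lll} then gives in polynomial time an integer $1\le q\le L$ and a vector $p\in\mZ^m$ such that $y'=qy-p$ satisfies $\|y'\|_\infty\le2\epsilon$.

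The vector $y'$ vanishes wherever $y$ equals $0$ or $\pm1$, so it has smaller support than $y$. For $a\in\{-1,0,1\}^m$ we have $|a\cdot y'|\le1/2$. Hence $a\cdot y$ has the sign of $a\cdot p$ if this is non-zero, and the sign of $a\cdot y'$ otherwise. Compute $\tilde y'$ recursively and return $\tilde y=(m\|\tilde y'\|_\infty+1)p+\tilde y'$. There are at most $m$ levels of recursion, and each adds $O(m^2)$ bits.
\end{proof}

\end{document}
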